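\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Gq}{\overline G}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\def\af{\mathfrak a}\def\gf{\mathfrak g}\def\nf{\mathfrak n}\def\pf{\mathfrak p}

\title{The braid relations for $k$-spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
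\subjclass[2020]{14M27, 14L30, 20G15}
\keywords{spherical varieties, rational points, restricted Weyl group}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group over an infinite perfect field $k$, and let $X$ be a $G$-variety on which a minimal parabolic subgroup $P$ has an open orbit. Knop and Zhgoon conjectured that the restricted Weyl group acts on the finite set of $P$-orbits in $X$ which contain a rational point. We prove this in every characteristic other than $2$, where it is false. In characteristic zero all translates of an orbit are obtained from one point on a slice. We also answer their question about imperfect fields: there the set of orbits can be infinite.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field and $X$ a spherical $G$-variety. A Borel subgroup has finitely many orbits in $X$, and Knop \cite{Kn} showed that the Weyl group acts on the set of these orbits, unless the characteristic is $2$. The action of a simple reflection is read off from a subgroup of $\PGL(2)$. The difficulty lies in the braid relations.

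Now let $G$ be defined over an infinite perfect field $k$, with minimal parabolic subgroup $P$ and restricted Weyl group $W_k$. A $G$-variety $X$ is called {\it $k$-spherical} if $P$ has an open orbit in it. Knop and Zhgoon \cite{KZ} proved that the set $\B(X)$ of $P$-orbits with a $k$-point is then finite. They attached an involution of $\B(X)$ to each simple reflection, and conjectured that these involutions define an action of $W_k$. They proved this for $k=\mathbb R$, and on the subset of orbits of maximal rank when $k$ has characteristic zero.

In this article we prove the conjecture for all $k$ of characteristic different from $2$ (Theorem \ref{main}). This includes all orbits of non-split groups over $p$-adic fields and number fields. In characteristic zero we show more: every $Y\in\B(X)$ contains a $k$-point $y$ such that
$$w\cdot Y=Pn_wy\qquad\text{for all } w\in W_k,$$
where $n_w\in G(k)$ represents $w$. In the last section we show that finiteness of $\B(X)$ fails over imperfect fields, which settles a question left open in \cite{KZ}.

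The point $y$ is found by the method of the local structure theorem of \cite{KKS} (see \cite{KK} for other ground fields): a moment map with values in $\xi+\nf$ singles out a slice on which the value is $\xi$. Moment maps are also the tool for orbits of maximal rank in \cite{Kn} and \cite{KZ}. To reach all orbits we first pass to the fixed points of a maximal torus of the stabilizer, an idea which Ressayre \cite{Re} used to describe Knop's action. In characteristic $p$ the differential of a character may vanish, and we replace the moment map by a count of points modulo $2$ and an argument with Tits indices. The count is modelled on the Hecke algebra method of \cite{Kn}, and Proposition \ref{reflections} on Brion's study of orbit graphs \cite{Br}.

\section{Rational orbits}

Until Section \ref{field}, $k$ is an infinite perfect field with algebraic closure $K$. Varieties are identified with their $K$-points, and all subgroups are taken reduced. For a group $H$ we write $H^0$ for the identity component, $H_u$ for the unipotent radical and $H_y$ for the stabilizer of a point $y$. If a torus $S$ normalizes $H$, then $H^S$ is its centralizer in $H$.

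We use the standard theory of connected $k$-groups \cite{Bo}. In particular, their $k$-points are dense, and their maximal split tori are conjugate under $k$-points. A surjective homomorphism maps maximal split tori, unipotent radicals and centralizers of tori onto the corresponding objects of the image. A connected unipotent $k$-subgroup of a reductive group lies in the unipotent radical of a minimal parabolic $k$-subgroup \cite{BT}.

Let $G$ be a connected reductive $k$-group and $P=MAN$ a minimal parabolic $k$-subgroup. Here $A$ is a maximal split torus, $M$ is anisotropic and $L=MA$ is the centralizer of $A$. We choose representatives $n_w\in G(k)$ for the elements of $W_k=N_G(A)/L$. To a simple restricted root $\alpha$ belong a reflection $s_\alpha$ with representative $n_\alpha$, a parabolic subgroup $P_\alpha\supset P$, and the root group $N_\alpha\subseteq N$ for $\alpha$ and $2\alpha$.

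Let $X$ be a $G$-variety over $k$. We assume throughout that the set $\B(X)$ of $P$-orbits with a $k$-point is finite. By \cite{KZ}, Thm.~1.2, this holds if $X$ is $k$-spherical.

\subsection{The rank of an orbit}

Let $Y\in\B(X)$ and $y\in Y(k)$. Every $k$-torus of $P$ is conjugate under $N(k)$ to a subtorus of $L$. In this way a maximal split torus of $P_y$ is conjugate to a subtorus $A_Y\subseteq A$. It depends only on $Y$, since its image under the isogeny $A\to P/MN$ is the identity component of the image of $P_y$. The {\it rank} of $Y$ is $\rk Y=\dim A-\dim A_Y$.

\subsection{The involutions}

Fix a simple root $\alpha$. Let $\Gq$ be the quotient of $P_\alpha$ by its radical. It is semisimple of $k$-rank one and acts on $\cP=P_\alpha/P$. For $z\in\cP(k)$ let $U_z$ be the unipotent radical of $\Gq_z$. It acts simply transitively on an open cell, the {\it cell opposite to $z$}, whose $k$-points are $\cP(k)\setminus\{z\}$. A non-trivial split torus of $\Gq$ has exactly two fixed points in $\cP(k)$. For the image of $A$ these are $\eps=P$ and $\eps'=n_\alpha^{-1}P$.

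For $y\in X(k)$ let $H\subseteq\Gq$ be the image of $(P_\alpha)_y$. The rule $gP\mapsto Pg^{-1}y$ identifies the $H$-orbits in $\cP$ with the $P$-orbits in $P_\alpha y$. The orbits which meet $\cP(k)$ correspond to those which meet $P_\alpha(k)y$. They are finite in number, so one of them is open.

Call $z\in\cP(k)$ {\it isotropic} if $H_z$ contains a non-trivial split torus. For some integer $r$, the $P$-orbit attached to $z$ has rank $r$ if $z$ is isotropic and rank $r+1$ if it is not. Note that $\eps$ is isotropic if and only if $\alpha$ is non-trivial on $A_{Py}$.

\begin{lemma}\label{list}
\begin{enumerate}
\item If $z,z'\in\cP(k)$ are the fixed points of a non-trivial split torus of $H$, then every isotropic point lies in $Hz\cup Hz'$.
\item Either all non-isotropic points of $\cP(k)$ lie in the open $H$-orbit, or $H$ contains no non-trivial split torus and
$$U_\infty\subseteq H\subseteq \Gq_\infty\quad\text{for some }\infty\in\cP(k).$$
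\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the conjugacy of maximal split tori in $H$. For (2) we use \cite{KZ}, Prop.~3.9. For a group of semisimple $k$-rank one, it states that the rank of a non-open orbit with a $k$-point is at most that of the open orbit, and that equality forces the variety to be $k$-horospherical. Hence, if there is a non-isotropic point outside the open orbit, $H$ contains some $U_\infty$.

As $H$ is not transitive on $\cP$, the group $H^0(k)$ fixes $\infty$. Thus $H_u=U_\infty$ and $H\subseteq\Gq_\infty$. The orbits which meet $\cP(k)$ are $\{\infty\}$ and the opposite cell. A non-trivial split torus in $H$ would make both of them isotropic.
\end{proof}

We refer to the second alternative in (2) as the {\it horospherical case}. The lemma shows that at most two orbits of any given rank meet $P_\alpha(k)y$.

\begin{definition}\label{invol}
Let $Y\in\B(X)$ and $y\in Y(k)$. If $P_\alpha(k)y$ meets a $P$-orbit $Y'\ne Y$ with $\rk Y'=\rk Y$, put $s_\alpha\cdot Y=Y'$. Otherwise put $s_\alpha\cdot Y=Y$.
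\end{definition}

These are the involutions of \cite{KZ}, and for $k=K$ those of \cite{Kn}. Two orbits are interchanged in the horospherical case, and when the two fixed points of a split torus of $H$ lie in different $H$-orbits. All other orbits are fixed.

The definition does not depend on $y$. Suppose first that $\alpha$ is trivial on $A_Y$. Then we are in the horospherical case exactly when $H_u$ is conjugate over $K$ to $U_\eps$. This condition and the two orbits involved are determined by $Y$.

Suppose next that $\alpha$ is not trivial on $A_Y$. After moving $y$ by $N(k)$ we may assume that $A_Y$ fixes $y$, and then $s_\alpha\cdot Y=Pn_\alpha y$ by Lemma \ref{list}(1). Since $A_Y$ is a maximal torus of $P_y\cap AN$, its fixed points in $Y$ form a single orbit of $P^{A_Y}$. Finally, $n_\alpha P^{A_Y}n_\alpha^{-1}\subseteq P$.

\begin{theorem}\label{main}
Let $k$ be an infinite perfect field of characteristic different from $2$, and let $X$ be a $k$-spherical $G$-variety. Then the involutions $s_\alpha$ extend to an action of $W_k$ on $\B(X)$.
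\end{theorem}

The proof occupies the next two sections. It uses only that $\B(X)$ is finite.

\section{Slices}

\subsection{Passage to the centralizer of a torus}

\begin{definition}
A {\it marked point} is a pair $(y,S)$, where $y\in X(k)$ and $S\subseteq L$ is a $k$-torus which is a maximal torus of $P_y$. An orbit $Py\in\B(X)$ is called {\it unipotent} if $P_y^0$ is unipotent. The set of unipotent orbits is denoted by $\B_u(X)$.
\end{definition}

Every $Y\in\B(X)$ contains a marked point $(y,S)$, and then $A_Y$ is the split part of $S$. The group $G^S$ is connected reductive, with maximal split torus $A$ and minimal parabolic subgroup $P^S$. Its restricted Weyl group $W^S$ is a reflection subgroup of $W_k$.

Put $C=G^Sy$. Each $P$-orbit meets $C$ in finitely many $P^S$-orbits, because only finitely many embeddings of $S$ into a maximal torus of a stabilizer are $P$-conjugate to the inclusion. Hence $\B(C)$ is finite and carries the involutions of $G^S$. The torus $S$ acts trivially on $C$, and $P^Sy$ is a unipotent orbit for $G^S/S$.

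\begin{lemma}\label{step}
Let $(y,S)$ be a marked point, $Y=Py$, and $\alpha$ a simple root.
\begin{enumerate}
\item If $N_\alpha^S$ is trivial, then $(n_\alpha y,n_\alpha Sn_\alpha^{-1})$ is a marked point and $s_\alpha\cdot Y=Pn_\alpha y$.
\item If $N_\alpha^S$ is not trivial, then $s_\alpha$ is a simple reflection of $W^S$. For every $k$-point $y'$ of $s_\alpha\cdot P^Sy$, the pair $(y',S)$ is a marked point and $s_\alpha\cdot Y=Py'$.
\end{enumerate}
\end{lemma}

\begin{proof}
A torus is maximal in a group if and only if it is maximal in its centralizer. Moreover,
\begin{equation}\label{fixed}
\cP(k)^S=\{\eps\}\cup N_\alpha^S(k)\,\eps'.
\end{equation}

(1) No multiple of $\alpha$ is a root of $G^S$. Hence $n_\alpha$ conjugates $P^S$ to the centralizer of $n_\alpha Sn_\alpha^{-1}$ in $P$. It follows that the new pair is marked and that $\rk Pn_\alpha y=\rk Y$. It remains to see that if $s_\alpha$ moves $Y$, then the two orbits concerned are $H\eps$ and $H\eps'$. If $\eps$ is isotropic, this is Lemma \ref{list}(1). Otherwise we are in the horospherical case. Then $S$ fixes $\infty$, so $\infty\in\{\eps,\eps'\}$ by (\ref{fixed}), and the other point lies in the opposite cell.

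(2) Now $\alpha$ or $2\alpha$ is a simple root of $G^S$, with parabolic subgroup $P_\alpha^S$. By (\ref{fixed}), the $k$-points of $\cP'=P_\alpha^S/P^S\subseteq\cP$ are all of $\cP(k)^S$. Since $A_Y$ centralizes $N_\alpha^S$, the root $\alpha$ is trivial on $A_Y$. Thus, for $G$ as well as for $G^S$, the orbit of $y$ can be moved only in the horospherical case.

Suppose that $s_\alpha$ moves $P^Sy$ to $P^Sy'$, and let $R=(P_\alpha^S)_y$. Then $R$ fixes a point of $\cP'$, and $R_u$ is transitive on the opposite cell. Hence the maximal tori of $R$ have the same dimension as those of the stabilizer in $R$ of a point of that cell. These two groups are conjugate, in some order, to $(P^S)_y$ and $(P^S)_{y'}$. So $(y',S)$ is marked, and $\rk Py'=\rk Y$.

Assume that $y'=py$ with $p\in P$. By conjugacy of the maximal tori of $P_y$ we can arrange that $p$ normalizes $S$. Then $p$ maps $P^Sy$ onto $P^Sy'$. This is impossible, as these orbits have different dimensions. Hence $Py'\neq Y$, and $s_\alpha\cdot Y=Py'$.

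Suppose, conversely, that $s_\alpha$ moves $Y$. The point $\infty$ is fixed by $S$, so it lies in $\cP'(k)$. The unipotent radical of $(P_\alpha)_y$ maps onto $U_\infty$, and therefore its $S$-centralizer maps onto $U_\infty^S$. This is the horospherical case for $G^S$, so $s_\alpha$ moves $P^Sy$. If neither orbit is moved, there is nothing to prove.
\end{proof}

With $S=1$ the lemma shows that the involutions preserve $\B_u(X)$.

\begin{lemma}\label{raise}
If $X$ is homogeneous, every $Y\in\B_u(X)$ is carried to the open $P$-orbit by a sequence of involutions. In particular, the open orbit is then unipotent.
\end{lemma}

\begin{proof}
If $Y$ is not open, its closure is not $G$-stable. Hence $Y$ is not open in $P_\alpha Y$ for some $\alpha$. By Lemma \ref{list}(2) we are in the horospherical case, and $\dim s_\alpha\cdot Y>\dim Y$.
\end{proof}

Every $w\in W_k$ has a unique factorization $w=uv$, where $v\in W^S$ and $u$ maps the positive roots of $G^S$ to positive roots.

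\begin{prop}\label{reduction}
Let $(y,S)$ be a marked point. Assume that the involutions of $G^S/S$ define an action of $W^S$ on $\B_u(C)$. Then every word in the $s_\alpha$ with product $w=uv$ carries $Py$ to
\begin{equation}\label{formula}
P\,n_u\,(v\cdot P^Sy).
\end{equation}
\end{prop}

\begin{proof}
We use induction on the length of the word. Suppose that we have reached $Pn_uy'$, where $y'$ is a $k$-point of $v\cdot P^Sy$. Put $S'=n_uSn_u^{-1}$. Then $n_u$ conjugates $(G^S,P^S)$ to $(G^{S'},P^{S'})$, so $(n_uy',S')$ is a marked point. Now apply $s_\alpha$.

If $N_\alpha^{S'}$ is trivial, the factorization of $s_\alpha w$ is $(s_\alpha u)v$, and Lemma \ref{step}(1) gives (\ref{formula}). Otherwise $s'=u^{-1}s_\alpha u$ is a simple reflection of $W^S$. The factorization of $s_\alpha w$ is then $u(s'v)$, and Lemma \ref{step}(2) gives (\ref{formula}).
\end{proof}

The orbit (\ref{formula}) depends only on $w$. Hence it suffices to prove Theorem \ref{main} for the unipotent orbits in a homogeneous variety.

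\subsection{The moment map}

In this subsection $k$ has characteristic zero. Lie algebras are denoted by the corresponding Gothic letters.

\begin{theorem}\label{slice}
In characteristic zero the involutions extend to an action of $W_k$ on $\B(X)$, and every $Y\in\B(X)$ contains a $k$-point $y$ such that $w\cdot Y=Pn_wy$ for all $w\in W_k$.
\end{theorem}

\begin{proof}
By Proposition \ref{reduction} we may assume that $Y$ is unipotent. Identify $\gf^*$ with $\gf$ by an invariant non-degenerate symmetric form $\kappa$ which is defined over $k$ and non-degenerate on $\af$.

Call $\xi\in\af(k)$ {\it generic} if no restricted root vanishes on it, and no $W_k$-translate of $\xi$ is orthogonal to the Lie algebra of a non-trivial torus $A_{Y'}$ with $Y'\in\B(X)$. Generic elements exist because $\B(X)$ is finite. Fix one.

Let $y\in Y(k)$. The unipotent group $P_y^0$ lies in $N$, so the linear form $\kappa(\xi,\cdot)$ on $\pf$ vanishes on $\pf\cap\gf_y$. It therefore extends to a $k$-linear form on $\gf$ which vanishes on $\gf_y$. The extension is an element
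$$\mu\in\xi+\pf^\perp=\xi+\nf.$$
Since no restricted root vanishes on $\xi$, the group $N(k)$ is transitive on the $k$-points of $\xi+\nf$. After moving $y$ we thus have
\begin{equation}\label{perp}
\xi\perp\gf_y.
\end{equation}

We claim that (\ref{perp}), for any $y\in X(k)$ and any generic $\xi$, implies
\begin{equation}\label{claim}
A_{Py}=1\qquad\text{and}\qquad s_\alpha\cdot Py=Pn_\alpha y .
\end{equation}
The pair $(n_\alpha y,s_\alpha\xi)$ again satisfies (\ref{perp}). So the claim shows that every word with product $w$ carries $Y$ to $Pn_wy$, which proves the theorem.

An $N$-conjugate of $A_{Py}$ fixes $y$, and $\xi\perp\nf$. Hence $\xi$ is orthogonal to the Lie algebra of $A_{Py}$, and this torus is trivial. The same applies to $n_\alpha y$. Thus neither $\eps$ nor $\eps'$ is isotropic. Outside the horospherical case both lie in the open $H$-orbit, and (\ref{claim}) follows.

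In the horospherical case write $\xi=\xi_0+\xi_1$. Here $\xi_0$ is central in the standard Levi subalgebra of $\pf_\alpha$, and $\xi_1\ne0$ lies in its derived algebra, which we identify with $\overline\gf$. The Lie algebra of the unipotent radical of $(P_\alpha)_y$ is orthogonal to $\xi$ by (\ref{perp}). It is orthogonal to $\xi_0$ because it consists of nilpotent elements of $\pf_\alpha$. It maps onto the Lie algebra of $U_\infty$, so $\xi_1$ is orthogonal to the latter. This means that $\xi_1\in\overline\gf_\infty$. Hence the image of $A$ fixes $\infty$, and $\infty\in\{\eps,\eps'\}$. The other point lies in the opposite cell, and (\ref{claim}) follows again.
\end{proof}

\begin{rmk}
Let $Y$ be open, and let $\kappa(\xi,\cdot)$ be the differential of a character of $P$ that is the weight of a semi-invariant function $F$ on $Y$. Up to sign, $\mu$ is then the value at $y$ of the map $dF/F$ of \cite{KKS}, and $Ly$ is the slice in the local structure theorem. For a non-open orbit, $dF/F$ is defined only along $Y$, and $\mu$ is an extension of it to $T_yX$.
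\end{rmk}

\section{Odd characteristic}

Let $k$ have characteristic $p>2$. Choose a maximal $k$-torus $T\subseteq L$ and a Borel subgroup $B$ over $K$ with $T\subseteq B\subseteq P$. Let $W$ and $W_L$ be the Weyl groups of $G$ and $L$. Then $W_k$ is the quotient of the stabilizer of $A$ in $W$ by $W_L$. A root is called {\it compact} if it is trivial on $A$. For an absolute simple root $\beta$ let $B_\beta\supset B$ be the corresponding parabolic subgroup.

\subsection{$B$-stable subvarieties}

In this subsection we work over $K$. Let $X$ be homogeneous, and assume that $B_x^0$ is unipotent for general $x\in X$. We do not assume that $X$ is spherical.

For a closed irreducible $B$-stable subvariety $Z$, let $c(Z)$ be the codimension in $Z$ of a general $B$-orbit. Let $\Z(X)$ be the set of those $Z$ for which $c(Z)=c(X)$ and $B_z^0$ is unipotent for general $z\in Z$.

The $B$-orbits in $B_\beta z$ correspond to the orbits on the line $B_\beta/B$ of the image $I\subseteq\PGL(2)$ of $(B_\beta)_z$. This gives $c(Z)\le c(B_\beta Z)$, and by iteration $c(Z)\le c(X)$.

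Let $Z\in\Z(X)$, and take $z$ general in $B_\beta Z$. If $Z\neq B_\beta Z$, then $Z$ meets the line in finitely many points. The group $I$ is infinite since $c(Z)$ is maximal, and it contains no torus since $I^0$ fixes these points. If $Z=B_\beta Z$, then no torus of $I$ fixes a general point of the line. This leaves three cases.
\begin{itemize}
\item[(U)] $I^0\cong\mathbb G_a$. The fixed points sweep out a divisor $Z'$ in $B_\beta Z$. Both $Z'$ and $B_\beta Z$ belong to $\Z(X)$, and $Z$ is one of them.
\item[(T)] $I^0\cong\mathbb G_m$ and $Z=B_\beta Z$.
\item[(F)] $I$ is finite and $Z=B_\beta Z$.
\end{itemize}
As in \cite{Kn}, we let $s_\beta$ interchange $Z'$ and $B_\beta Z$ in case (U), and fix $Z$ otherwise. In case (U) we say that $\beta$ {\it raises} $Z'$. Every $Z\neq X$ in $\Z(X)$ is raised by some root, so it is joined to $X$ by an ascending path of length $\codim Z$.

The next statement belongs to the theory of \cite{Kn}. We include a proof that allows $c(X)>0$.

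\begin{prop}\label{count}
The $s_\beta$ define an action of $W$ on $\Z(X)$.
\end{prop}

\begin{proof}
Let $s_\beta s_\gamma$ have order $m$, and let $Z_0,\dots,Z_{2m}$ be obtained from $Z_0$ by applying $s_\beta$ and $s_\gamma$ alternately. We must show that $Z_{2m}=Z_0$.

Put $c=c(X)$. Choose dense open $B$-stable subsets $Z_i^\circ\subseteq Z_i$, equal or disjoint according as the $Z_i$ are equal or not, with geometric quotients $Z_i^\circ\to Q_i$. The $Q_i$ are irreducible of dimension $c$. These data and the cases (U), (T), (F) are preserved by a general specialization. We may therefore assume that everything is defined and $G$ is split over $\F_q$, where $q$ is an arbitrarily large power of $p$.

Consider the $B(\F_q)$-invariant functions $f:X(\F_q)\to\F_2$. For a simple root $\delta$ put
$$\Sigma_\delta f(x)=\sum_{g\in B(\F_q)\backslash B_\delta(\F_q)}f(gx),\qquad T_\delta f=\Sigma_\delta f-f .$$
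The $T_\delta$ satisfy the relations of the Hecke algebra. As $q$ is odd, $T_\delta^2=(q-1)T_\delta+q=1$, and hence $(T_\beta T_\gamma)^m=1$.

For $\varphi:Q_i(\F_q)\to\F_2$ let $f_\varphi$ be the pull-back to $Z_i^\circ(\F_q)$, extended by zero. By Lang's theorem $f_\varphi\ne0$ if $\varphi\ne0$. Let $Z_{i+1}=s_\delta\cdot Z_i$. We claim that, on a subspace of codimension $O(q^{c-1})$, we have $T_\delta f_\varphi=f_{\varphi'}$ with a function $\varphi'$ on $Q_{i+1}(\F_q)$ that depends linearly and injectively on $\varphi$. In each case we first require $\varphi$ to vanish on a suitable proper closed subset of $Q_i$.

In case (U), a general $B_\delta$-orbit consists of one $B$-orbit from $Z_i$ and one from $Z_{i+1}$. This gives a bijection between dense open subsets of $Q_i$ and $Q_{i+1}$, by which we transport $\varphi$ to $\varphi'$. A rational line has one point in the smaller orbit and $q$ points in the larger. Since $q$ is odd, $T_\delta f_\varphi=f_{\varphi'}$.

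In case (T), a rational line which meets the support of $f_\varphi$ meets it in $q-1$ or $q+1$ points, all in one $B$-orbit. Hence $\Sigma_\delta f_\varphi=0$, and we take $\varphi'=\varphi$.

In case (F), a general $B_\delta$-orbit in $Z_i$ has codimension $c-1$. By Lang's theorem a suitable dense open subset of $Z_i$ contains $O(q^{c-1})$ orbits of $B_\delta(\F_q)$. The function $\Sigma_\delta f_\varphi$ is constant on these orbits. So $\Sigma_\delta f_\varphi=0$ amounts to $O(q^{c-1})$ linear conditions, and again $\varphi'=\varphi$. This proves the claim. If $c=0$, no conditions arise at all.

By the Lang--Weil estimate, $Q_0(\F_q)$ has $q^c(1+o(1))$ elements. For large $q$, some $\varphi\ne0$ therefore satisfies the conditions of all $2m$ steps. Then $f_\varphi$ is supported both in $Z_0^\circ$ and in $Z_{2m}^\circ$, so $Z_{2m}=Z_0$.
\end{proof}

\begin{prop}\label{reflections}
The stabilizer $W_X\subseteq W$ of $X\in\Z(X)$ is generated by reflections.
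\end{prop}

\begin{proof}
Suppose that $Z\in\Z(X)$ is raised by two different roots $\beta$ and $\gamma$. Let $Q$ be the group generated by $B_\beta$ and $B_\gamma$. Put $Z^+=QZ$ and $d=\dim Z^+-\dim Z$. Every member of the $\langle s_\beta,s_\gamma\rangle$-orbit of $Z$, other than $Z^+$, is raised by $\beta$ or $\gamma$. Hence both alternating words of length $d$ ascend from $Z$ to $Z^+$. The orbit is thus a cycle, and all its members are in case (U) for both roots. We claim that $d$ equals the order $m=\dim Q/B$ of $s_\beta s_\gamma$.

A general $B$-orbit in $Z^+$ is open in its $B_\beta$-orbit and in its $B_\gamma$-orbit. Hence the $B$-invariant rational functions on $Z^+$ are $Q$-invariant, and a general $Q$-orb $O\subseteq Z^+$ contains an open $B$-orbit. All members of the cycle have the same value of $c$. So each of them meets $O$ in the closure of finitely many $B$-orbits which are general for it. By (U), the union of all these $B$-orbits is stable under $B_\beta$ and $B_\gamma$, and therefore it equals $O$.

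It follows that no $B_z$ with $z\in O$ contains a non-trivial torus. Since a maximal torus of $Q_z$ has a fixed point in $Q/B$, the group $Q_z^0$ is unipotent. It then has a fixed point in $Q/B$ itself, so $O$ contains a $B$-orbit of codimension $m$. Hence $d=m$.

By induction on $\codim Z$, all ascending paths from $Z$ to $X$ now define the same element $u(Z)\in W$ with $Z=u(Z)\cdot X$. By Schreier's lemma, $W_X$ is generated by the elements $u(s_\beta\cdot Z)^{-1}s_\beta\,u(Z)$. Such an element is trivial if $s_\beta$ moves $Z$, and it is a reflection otherwise.
\end{proof}

\subsection{Groups of $k$-rank one}

\begin{lemma}\label{tits}
Let $G$ be semisimple of $k$-rank one. Let $W'\subseteq W$ be a Galois-stable reflection subgroup which properly contains $W_L$. Then some element of $W'$ acts on $A$ by inversion.
\end{lemma}

\begin{proof}
Let $\Phi'$ be the set of roots whose reflections lie in $W'$. It is Galois-stable, and it contains all compact roots and some non-compact one. The non-compact roots belong to a single $k$-simple factor of $G$. If this factor is simply laced, we regard all its roots as long.

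Assume first that $\Phi'$ contains a long non-compact root. The long roots of that factor which lie in $\Phi'$ form a closed, symmetric, Galois-stable set. Together with $T$, their root groups generate a connected reductive $k$-subgroup in which $A$ is a non-central maximal split torus. Its restricted Weyl group is non-trivial, and this provides the required element.

Now assume that all non-compact roots in $\Phi'$ are short. The Galois group is transitive on the geometric simple factors which contain non-compact roots. So each of them contains a non-compact root $\gamma\in\Phi'$, and we may treat them separately. Let $\lambda$ be the component in such a factor of a cocharacter of $A$. By the tables of \cite{Ti}, there is no index of relative rank one in type $G_2$. In standard coordinates, and up to a multiple of $\lambda$, the remaining possibilities are as follows.

{\it Type $B_n$, $\lambda=e_1$.} Then $\gamma=\pm e_1$, and $s_\gamma\lambda=-\lambda$.

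{\it Type $C_n$, $\lambda=e_1+\dots+e_d$, where $d$ is a power of $2$.} If $\pm\gamma=e_i\pm e_j$ with $i\le d<j$, then $s_\gamma(2e_j)$ is a long non-compact root in $\Phi'$, which is excluded. So $\pm\gamma=e_i+e_j$ with $i<j\le d$. Then $d$ is even, and $W'$ contains all even sign changes of the first $d$ coordinates. One of them maps $\lambda$ to $-\lambda$.

{\it Type $F_4$, $\lambda=e_1$.} If $\gamma=\frac12(\pm1,\pm1,\pm1,\pm1)$, then $s_\gamma$ maps one of the compact roots $e_2\pm e_3$ to a long non-compact root, which is excluded. So $\gamma=\pm e_1$, and $s_\gamma\lambda=-\lambda$.
\end{proof}

We return to a group $G$ of arbitrary $k$-rank.

\begin{prop}\label{compare}
Let $X$ be homogeneous and $Y\in\B_u(X)$. Then $\overline Y\in\Z(X)$, and $W_L$ fixes $\overline Y$. If $w\in W$ represents $s_\alpha$, then $w\cdot\overline Y=\overline{s_\alpha\cdot Y}$.
\end{prop}

\begin{proof}
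For $y\in Y(k)$ we have $P_y^0\subseteq N$, and hence $c(\overline Y)=\dim P/B$. By Lemma \ref{raise} the same holds for the open orbit. Thus $\Z(X)$ is defined and contains $\overline Y$. The compact simple roots are in case (F) at $\overline Y$, so $W_L$ fixes it.

The element $w$ lies in the Weyl group of $P_\alpha$. The radical of $P_\alpha$ is contained in $B$, and dividing $P_\alpha y$ by it does not change the groups $I$. We may therefore assume that $G=\Gq$ and $X=G/H$. The elements of $W$ which invert $A$ then form the coset $wW_L$, and each has length at least $\dim N$.

Consider first the horospherical case. There is a $G$-morphism $X\to G/P$ whose fibre $Z$ over the base point is the orbit attached to $\infty$. The orbits $Y$ and $s_\alpha\cdot Y$ are $Z$ and the open orbit, in some order. Choose an ascending path $\beta_1,\dots,\beta_d$ from $Z$ to $X$. Then $d=\dim G/P$ and $B_{\beta_d}\cdots B_{\beta_1}P=G$. Hence $s_{\beta_d}\cdots s_{\beta_1}\in wW_L$, and $w$ interchanges $Z$ and $X$, as required.

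Outside the horospherical case $Y$ is open, and we must show that $w\in W_X$. The action of Proposition \ref{count} is canonical, so $W_X$ is stable under the $*$-action of the Galois group. This action differs from the ordinary one by conjugation with elements of $W_L\subseteq W_X$. Hence $W_X$ is Galois-stable. By Proposition \ref{reflections} and Lemma \ref{tits}, it remains only to exclude that $W_X=W_L$.

Assume that $W_X=W_L$, and put $Z=w\cdot X$. An ascending path from $Z$ to $X$ defines an element of $wW_L$, so $\codim Z\ge\dim N$. Let $z\in Z$ and $x\in X$ be general. Using $c(Z)=c(X)$, the equality $B_x^0=P_x^0$ and the openness of $Px$, we obtain
$$\dim B_z=\dim B_x+\codim Z\ \ge\ \dim P_x+\dim N=\dim H.$$
The group $B_z^0$ is unipotent and lies in a conjugate of $H$. Hence $H^0$ is unipotent. It is defined over $k$ and has dimension at least $\dim N$, so $H^0=U_\infty$ for some $\infty\in\cP(k)$. This is the horospherical case, a contradiction.
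\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In characteristic zero apply Theorem \ref{slice}. In odd characteristic, Proposition \ref{reduction} reduces us to a unipotent orbit $Y$ in a homogeneous variety. Take a word in the $s_\alpha$ whose product in $W_k$ is trivial, and lift its letters to $W$. The product of the lifts lies in $W_L$. By Propositions \ref{count} and \ref{compare}, the word fixes $Y$.
\end{proof}

Formula (\ref{formula}) is now valid without any assumption. It describes the $W_k$-orbits in the way that \cite{Re} does for $k=K$.

\begin{cor}
Let $\operatorname{char}k\ne2$. Two orbits $Y,Y'\in\B(X)$ are $W_k$-conjugate if and only if they contain marked points $(y,S)$ and $(y',S')$ such that some element of $N_G(A)(k)$ carries $(S,G^Sy)$ to $(S',G^{S'}y')$.
\end{cor}

\begin{proof}
Necessity is clear from (\ref{formula}). Conversely, write the given element as $n_un_v$ with $n_v\in G^S(k)$. After replacing $Y$ by $u\cdot Y=Pn_uy$, we may assume that $S=S'$ and $G^Sy=G^Sy'$. By Lemma \ref{raise}, the orbits $P^Sy$ and $P^Sy'$ are conjugate under $W^S$. Now apply (\ref{formula}) with $u=1$.
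\end{proof}

\section{The assumptions on the ground field}\label{field}

Neither the condition on the characteristic nor perfectness can be dropped.

\begin{rmk}
The failure in characteristic $2$ was noted by Knop \cite{Kn}. Let $k=K$ have characteristic $2$, let $G=\operatorname{SL}(3)$, and let $H=\operatorname{SO}(q)$ for a non-degenerate quadratic form $q$ on $k^3$. The associated bilinear form has a radical $R$ of dimension one. On flags $\ell\subset\Pi$, let $Y$ be the open $H$-orbit, and let $Y'$ be the orbit where $\ell$ is general and $\Pi=\ell+R$.

The reflection $s_1$, for which $\ell$ varies, fixes $Y$ and $Y'$, because in both cases $I^0$ is a torus. The stabilizer of a general $\ell$ is one-dimensional unipotent, so $s_2$ interchanges $Y$ and $Y'$. Hence $s_1s_2s_1\cdot Y=Y'$, whereas $s_2s_1s_2\cdot Y=Y$.
\end{rmk}

In \cite{KZ} it is left open whether $\B(X)$ is finite when $k$ is not perfect.

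\begin{prop}
Let $k=\F_p(t)$ or $\F_p((t))$. There is a connected reductive $k$-group $G$ and a $k$-spherical $G$-variety $X$ for which $\B(X)$ is infinite.
\end{prop}

\begin{proof}
Let $D$ be the cyclic algebra attached to the extension $k\F_{p^p}/k$ and the element $t$. It is a division algebra of degree $p$. Hence $G=\GL(1,D)$ has no proper parabolic $k$-subgroup, and $P=G$.

The Frobenius twist of $D$ is a cyclic algebra of degree $p$ with parameter $t^p$, so it is split. The relative Frobenius morphism is therefore a surjective $k$-homomorphism $G\to\GL(p)$. Through it, let $G$ act by left multiplication on the space $X$ of $p\times p$-matrices. The invertible matrices form an open orbit. Matrices with different kernels lie in different orbits, and every subspace of $k^p$ is the kernel of a $k$-point of $X$.
\end{proof}

The scheme-theoretic stabilizers in this example are not reduced. We do not know whether there is an example in which the open orbit is separable.

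\begin{thebibliography}{10}

\bibitem{Bo} A.~Borel, {\it Linear Algebraic Groups}, 2nd ed., Springer-Verlag 1991.

\bibitem{BT} A.~Borel and J.~Tits, {\it \'El\'ements unipotents et sous-groupes paraboliques de groupes r\'eductifs I}, Invent.~Math.~{\bf 12} (1971), 95--104.

\bibitem{Br} M.~Brion, {\it On orbit closures of spherical subgroups in flag varieties}, Comment.~Math.~Helv.~{\bf 76} (2001), 263--299.

\bibitem{Kn} F.~Knop, {\it On the set of orbits for a Borel subgroup}, Comment.~Math.~Helv.~{\bf 70} (1995), 285--309.

\bibitem{KK} F.~Knop and B.~Kr\"otz, {\it Reductive group actions}, arXiv:1604.01005.

\bibitem{KKS} F.~Knop, B.~Kr\"otz and H.~Schlichtkrull, {\it The local structure theorem for real spherical varieties}, Compositio Math.~{\bf 151} (2015), 2145--2159.

\bibitem{KZ} F.~Knop and V.~S.~Zhgoon, {\it Complexity of actions over perfect fields}, arXiv:2006.11659.

\bibitem{Re} N.~Ressayre, {\it About Knop's action of the Weyl group on the set of orbits of a spherical subgroup in the flag manifold}, Transform.~Groups {\bf 10} (2005), 255--265.

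\bibitem{Ti} J.~Tits, {\it Classification of algebraic semisimple groups}, Proc.~Sympos.~Pure Math.~{\bf 9}, Amer.~Math.~Soc. 1966, 33--62.

\end{thebibliography}
\end{document}
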